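\documentclass[leqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\LL}{\mathbb{L}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\fL}{\mathfrak{L}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fe}{\mathfrak{e}}
\newcommand{\fj}{\mathfrak{j}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fo}{\mathfrak{o}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fw}{\mathfrak{w}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\inv}{\operatorname{inv}}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\renewcommand{\preceq}{\preccurlyeq}
\renewcommand{\succeq}{\succcurlyeq}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
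\newtheorem{cor}[theorem]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title{Rigidity of the Composition of Logarithmic Hyperseries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterize the composition of logarithmic hyperseries using continuity and a single instance of Taylor's formula, and we classify all compositions that obey the chain rule. We also show that monotonicity and the functional equations of the hyperlogarithms determine the composition below $\omega^\omega$, and that this bound is optimal.
\end{abstract}

\maketitle

\section{Introduction}

\noindent
Logarithmic hyperseries are formal series in $x$, $\log x$, $\log\log x$, and further iterates $\ell_\alpha$ of the logarithm, one for each ordinal $\alpha$. Van den Dries, van der Hoeven, and Kaplan~\cite{DHK} introduced their field $\LL$ as part of a program to describe all regular growth rates. Their main theorem provides a composition on $\LL$ and singles it out by Taylor expansion and three normalizations.

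That composition has since been extended to an action of $\LL$ on hyperserial fields~\cite{BHK}, including the surreal numbers~\cite{BH}, and to a composition on the hyperexponential closure of $\LL$ \cite{B1,B2}. Taylor expansion is an axiom of hyperserial fields, and so remains a hypothesis in the uniqueness theorem of~\cite{BHK}. For compositions that have already been constructed, Taylor formulas and monotonicity are proved in \cite{B2,BM,M}. Here we start from an arbitrary composition and ask how much of the calculus is forced.

\subsection*{The field $\LL$}
We use the notation and set-theoretic conventions of \cite{DHK}. Thus $\fL$ is the lexicographically ordered group of monomials $\ell^r=\prod_\gamma\ell_\gamma^{r_\gamma}$, where the $r_\gamma$ are real and vanish for large $\gamma$. Its subgroup $\fL_{<\alpha}$ involves only the $\ell_\gamma$ with $\gamma<\alpha$, and $\LL$ is the union of the Hahn fields $\LL_{<\alpha}=\R[[\fL_{<\alpha}]]$. We have $x=\ell_0$ and $\log\ell^r=\sum_\gamma r_\gamma\ell_{\gamma+1}$. The derivation $\partial\colon f\mapsto f'$ satisfies $\ell_\gamma'=\prod_{\rho<\gamma}\ell_\rho^{-1}$. Limit ordinals are nonzero.

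\subsection*{Compositions}
An \emph{operator} is an $\R$-linear map $\LL\to\LL$ that respects infinite sums, and $I$ is the identity operator. An \emph{endomorphism} is an operator that is a ring morphism and commutes with $\log$. A \emph{composition} is a map $*\colon\LL\times\LL^{>\R}\to\LL$ for which the maps $\Phi_g\colon f\mapsto f*g$ are endomorphisms with
\[\Phi_gx=g,\qquad \Phi_x=I,\qquad \Phi_h\Phi_g=\Phi_{g*h}.\]
This restates (CL1)--(CL5) of \cite{DHK}. We say that $*$
\begin{itemize}
\item \emph{admits Taylor expansion} if $f*(g+h)=\sum_n(f^{(n)}*g)h^n/n!$ for $h\prec g$;
\item \emph{obeys the chain rule} if $(f*g)'=(f'*g)g'$;
\item is \emph{continuous at $x$} if for each $f$ we have $f*(x+h)\to f$ as $h\to0$, in the order topology;
\item is \emph{monotone} if $f*g<f*h$ whenever $f>\R$ and $\R<g<h$.
\end{itemize}
Consider the following conditions, for all $\beta,\gamma$ and $f$:
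\begin{enumerate}
\item[(E1)] $\ell_\gamma*\ell_{\omega^\beta}=\ell_{\omega^\beta+\gamma}$ if $\gamma<\omega^{\beta+1}$;
\item[(E2)] $\ell_{\omega^{\beta+1}}*\ell_{\omega^\beta}=\ell_{\omega^{\beta+1}}-1$;
\item[(E3)] $\ell_\gamma*\ell_{\omega^\beta}-\ell_\gamma\prec1$ if $\gamma>\omega^{\beta+1}$;
\item[(T)] $f*(x+1)=\sum_nf^{(n)}/n!$.
\end{enumerate}
By \cite[Theorem 1.3]{DHK}, exactly one composition $\circ$ admits Taylor expansion, satisfies (E1) and (E2), and gives $\ell_{\omega^\gamma}\circ\ell_{\omega^\beta}$ constant term $0$ for limit $\gamma>\beta$. These hypotheses imply continuity at $x$ and (T), and also the chain rule and (E3) \cite[Lemmas 9.2 and 9.3]{DHK}. Each of our first two theorems therefore strengthens that characterization.

\begin{theorem}\label{main}
The only composition that is continuous at $x$ and satisfies \textup{(E1), (E2), (E3)}, and \textup{(T)} is $\circ$.
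\end{theorem}

\noindent
If we assume the chain rule, we can dispense with all normalizations.

\begin{theorem}\label{class}
Let reals $a_{\beta,\gamma}$ be given for all ordinals $\beta$ and limit ordinals $\gamma$. Assume that for each $\beta$ only finitely many $a_{\beta,\gamma}$ are nonzero, and that $a_{\beta,\gamma}=0$ for $\gamma>\omega^{\beta+1}$. Then exactly one composition obeys the chain rule and gives each $\ell_\gamma*\ell_{\omega^\beta}$ the constant term $a_{\beta,\gamma}$. Every composition that obeys the chain rule arises in this way, and admits Taylor expansion.
\end{theorem}

\noindent
In particular, the third normalization in \cite{DHK} is redundant, and in (E1) and (E2) only the constant terms matter. The case where $a_{\beta,\gamma}=0$ for $\gamma\ne\omega^{\beta+1}$ gives the examples in the final remarks of \cite{DHK}.

\subsection*{Monotone compositions}
It is known that $\circ$ is monotone; see \cite{B2}. In the converse direction, monotonicity alone produces a derivation.

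\begin{theorem}\label{auto}
Let $*$ be a monotone composition. Then the limit
\[df\ :=\ \lim_{h\to0}\frac{f*(x+h)-f}{h}\]
exists for all $f$, the map $d$ is a derivation that respects infinite sums, and we have $f*(x+h)=\sum_n(d^nf)h^n/n!$ for all $f$ and all $h\prec x$.
\end{theorem}

\noindent
One might hope that Taylor expansion can simply be replaced by monotonicity in \cite[Theorem 1.3]{DHK}. We determine exactly how far this is true.

\begin{theorem}\label{mono}
Let $*$ be a monotone composition satisfying \textup{(E1)} and \textup{(E2)}.
\begin{enumerate}
\item[(i)] We have $f*g=f\circ g$ for all $f,g\in\LL_{<\omega^\omega}$ with $g>\R$.
\item[(ii)] If $*$ satisfies \textup{(T)}, then $*$ equals $\circ$.
\item[(iii)] There is such a $*$, also satisfying \textup{(E3)}, with $\ell_{\omega^\omega}*(x+1)\ne\ell_{\omega^\omega}\circ(x+1)$.
\end{enumerate}
\end{theorem}

\noindent
Sections~\ref{constr} and~\ref{classif} prove Theorems~\ref{class} and~\ref{mono}(iii). In Section~\ref{diff} we pass from continuity to differentiability by means of a quadratic identity for vector fields, one of the ``differentiators'' of Billig and Futorny~\cite{BF}. Section~\ref{hyper} recovers all $\ell_\gamma*\ell_{\omega^\beta}$ from (E1)--(E3) and (T), using that supports are well-based. The proofs are completed in Section~\ref{final}.

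\section{Preliminaries}\label{prelim}

\noindent
We write $O(f)$ and $o(f)$ for elements $\preceq f$ and $\prec f$. For $f\ne0$ with $f\not\asymp1$, the \emph{logarithmicity} $\lambda_f$ is the least $\gamma$ such that $\ell_\gamma$ occurs in the dominant monomial of $f$. Then $\log|f|\asymp\ell_{\lambda_f+1}$. For $g>\R$ the third iterated logarithm is $\log_3g=\ell_{\lambda_g+3}+o(1)$.

The subgroup $\fL_{\ge\mu}$ and the subfield $\LL_{\ge\mu}$ involve only the $\ell_\gamma$ with $\gamma\ge\mu$. Let $\fo_\mu$ consist of $0$ and the $f\prec1$ with $\lambda_f<\mu$. Every nonzero element of $\LL_{\ge\mu}$ dominates all of $\fo_\mu$. If $f\preceq1$ or $\lambda_f\ge\mu$, then $f\in\LL_{\ge\mu}\oplus\fo_\mu$. For a summable family $f=(f_i)$, let $\|f\|$ be the largest monomial in $\bigcup_i\supp f_i$, or $0$ if there is none.

\subsection*{Endomorphisms and derivations}
Let $\Phi,\Psi$ be endomorphisms; they preserve $<$ and $\prec$. A \emph{$\Phi$-derivation} is an operator $E$ with $E\log f=Ef/\Phi f$ for $f>0$. This implies $E(fg)=\Phi f\cdot Eg+\Phi g\cdot Ef$. From now on \emph{derivation} means $I$-derivation. For $\fm=\ell^r$ we have
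\begin{equation}\label{onmon}
E\fm=\Phi\fm\cdot\sum_\gamma r_\gamma E\ell_{\gamma+1},\qquad
\log\frac{\Psi\fm}{\Phi\fm}=\sum_\gamma r_\gamma(\Psi-\Phi)\ell_{\gamma+1}.
\end{equation}
Summing over the support of a series gives:

\begin{lemma}\label{est}
Let $f\in\LL_{<\alpha}$. If $E\ell_{\gamma+1}\preceq a$ for all $\gamma<\alpha$, then $Ef\preceq a\Phi f$. If $(\Psi-\Phi)\ell_{\gamma+1}\preceq a\prec1$ for all $\gamma<\alpha$, then $(\Psi-\Phi)f\preceq a\Phi f$.
\end{lemma}

\noindent
So endomorphisms and $\Phi$-derivations are determined by their values at the $\ell_\gamma$. In particular, $f*g$ does not depend on $*$ when $f\in\LL_{<\omega}$. By \eqref{onmon}, given countably many endomorphisms and derivations, there are arbitrarily large limit ordinals $\alpha$ with $\LL_{<\alpha}$ closed under all of them.

We also use \cite[Lemma 2.2]{DHK}: for any ordered set $\mathfrak M$, a strongly linear self-map $A$ of $\R[[\mathfrak M]]$ with $A\fm\sim\fm$ for all $\fm\in\mathfrak M$ is bijective.

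\begin{lemma}\label{subst}
Let $y_\gamma>\R$ be given for all $\gamma$, with $y_{\gamma+1}=\log y_\gamma$ and $y_\gamma\prec y_\beta$ for $\beta<\gamma$. If $(y_\gamma)_{\gamma<\alpha}$ is summable for each $\alpha$, then some endomorphism sends each $\ell_\gamma$ to $y_\gamma$.
\end{lemma}
\begin{proof}
For $\fm=\ell^r\in\fL_{<\alpha}$ write $\sum r_\gamma y_{\gamma+1}=\log\phi(\fm)+c+\epsilon$ with $\phi(\fm)\in\fL$, $c\in\R$, and $\epsilon\prec1$. Then $\phi$ is an ordered group embedding, and $\supp\epsilon$ lies in a well-based set $\fS\prec1$ depending only on $\alpha$. Put $\Phi\fm=\phi(\fm)e^c\sum_n\epsilon^n/n!$. Its support lies in $\phi(\fm)\fS^\infty$, where $\fS^\infty$ is the monoid generated by $\fS$. By Neumann's Lemma, $\Phi$ sends well-based sets to summable families, so it extends to an operator. It is multiplicative and commutes with $\log$ on monomials, and hence is an endomorphism.
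\end{proof}

\subsection*{The chain rule}
Call an operator $A$ \emph{regular} if $A1=0$, and $Af\prec Ag$ whenever $f\prec g$ and $g\succ1$. If $*$ is monotone and $g\ne x$, then $\Phi_g-I$ is regular: apply monotonicity to $f_1\pm nf$, where $f\prec f_1$ and $f_1>\R$. A regular operator that is a derivation, or is of the form $\Psi-I$, has kernel $\R$. Indeed, the kernel is then a field containing no infinite element.

A derivation $d$ is \emph{normal} if it is regular and $dx=1$. In the rest of this section $d$ is normal. It agrees with $\partial$ on $\LL_{<\omega}$, and $df\preceq f/x$ by Lemma~\ref{est}. The \emph{defect} of an endomorphism $\Phi$ is the $\Phi$-derivation
\[E_\Phi\ :=\ \big(d(\Phi x)\big)^{-1}d\Phi-\Phi d.\]
It vanishes on $\LL_{<\omega}$. Call $\Phi$ \emph{conformal} (for $d$) if $E_\Phi=0$. For conformal $\Psi$ a direct computation gives
\begin{equation}\label{defect}
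E_{\Psi\Phi}=\Psi E_\Phi,\qquad\text{and}\qquad E_\Phi\Psi=\Phi(p')\,E_{\Phi\Psi}\ \text{ if }p:=\Psi x\in\LL_{<\omega}.
\end{equation}

\begin{lemma}\label{taylor}
Let $\Phi$ be an endomorphism, $g=\Phi x$, and $h\prec g$. Then
\[\Phi^{[h]}f\ :=\ \sum_n\Phi(d^nf)\,h^n/n!\]
defines an endomorphism, which is conformal if $\Phi$ is. Moreover,
\begin{equation}\label{first}
\Phi^{[h]}f-\Phi f\ =\ h\,\Phi(df)\big(1+O(h/g)\big).
\end{equation}
\end{lemma}
\begin{proof}
We follow \cite[Lemmas 8.2 and 8.3]{DHK}. Let $\LL_{<\alpha}$ be closed under $d$. The set $\fS=\bigcup_{\gamma<\alpha}\supp(x\,d\ell_{\gamma+1})$ is well-based and $\preceq1$. For $\fm\in\fL_{<\alpha}$ we have $\supp(x^nd^n\fm)\subseteq\fm\fS^\infty$. So $\supp(\Phi(d^n\fm)h^n)$ lies in the product of $\supp\Phi\fm$, a fixed well-based set, and $(\supp h/g)^n$. By Neumann's Lemma, $\Phi^{[h]}$ is an operator.

The formal Taylor map $f\mapsto\sum_n(d^nf)t^n/n!$ is multiplicative and commutes with $\log$, so the same holds for $\Phi^{[h]}$. If $\Phi$ is conformal, termwise differentiation gives $d\Phi^{[h]}=(dg+dh)\Phi^{[h]}d$. Finally, \eqref{first} follows from $d^nf\preceq df/x^{n-1}$.
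\end{proof}

\subsection*{Two rigidity lemmas}

\begin{lemma}\label{inter}
Let $\Psi,\Theta$ be conformal endomorphisms with $\Psi-I$ and $\Theta-I$ regular, and with $\Theta x\in(x+\R)\cup\R^{>}x$. Then every endomorphism $\Phi$ with $\Psi\Phi=\Phi\Theta$ is conformal.
\end{lemma}
\begin{proof}
Put $F=E_\Phi$ if $\Theta x\in x+\R$, and $F=\Phi(x)E_\Phi$ otherwise. By \eqref{defect}, $\Psi F=F\Theta$. For $\gamma\ge\omega$, regularity of $d$ gives $E_\Phi\ell_\gamma\prec\Phi(\ell_2')$, so $F\ell_\gamma\prec\Phi(1/\ell_1)$.

Suppose $F\ne0$. Take a limit ordinal $\alpha$ such that $\LL_{<\alpha}$ is closed under $\Theta$ and not killed by $F$. Take $\gamma<\alpha$ such that $b=F\ell_\gamma$ has the largest dominant monomial; then $\gamma\ge\omega$. Put $u=(\Psi-I)\Phi\ell_3=\Phi(\Theta-I)\ell_3\prec1$. By Lemma~\ref{est},
\[(\Psi-I)b\ =\ F(\Theta-I)\ell_\gamma\ \preceq\ b\,\Phi(\Theta-I)\ell_\gamma\ \prec\ bu.\]
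Hence $(\Psi-I)\log|b|\prec u$. But $\log|b|\succeq\Phi\ell_2\succ\Phi\ell_3$, which contradicts the regularity of $\Psi-I$.
\end{proof}

\begin{lemma}\label{close}
Let $\Phi,\Psi$ be conformal, $\Phi x=\Psi x\sim x$, and $(\Psi-\Phi)\ell_\gamma\prec1/\ell_1$ for all $\gamma$. Then $\Phi=\Psi$.
\end{lemma}
\begin{proof}
Otherwise take a large limit ordinal $\alpha$ with $\LL_{<\alpha}$ closed under $d$, and $\gamma<\alpha$ such that $b=(\Psi-\Phi)\ell_\gamma\ne0$ has the largest dominant monomial. Then $\gamma\ge\omega$, and by Lemma~\ref{est},
\[db\ =\ d(\Phi x)\cdot(\Psi-\Phi)d\ell_\gamma\ \preceq\ b\cdot d(\Phi x)\cdot\Phi d\ell_\gamma\ =\ b\cdot d\Phi\ell_\gamma.\]
So $d\log|b|\preceq d\Phi\ell_\gamma$, although $\log|b|\succeq\ell_2\succ\Phi\ell_\gamma$.
\end{proof}

\section{Constructing Compositions}\label{constr}

\noindent
The building blocks below are those of \cite[Sections 5 and 6]{DHK}. We arrange them so as to treat arbitrary integration constants and two derivations at once.

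\subsection*{Two derivations}
Let $J$ be either empty or the class of all ordinals $\xi+\omega^\omega$. Let $\Gamma$ be the class of limit ordinals outside $J$. Put
\[\fw_\gamma\ :=\ \prod_{\rho<\gamma}\ell_\rho^{-1}\cdot\prod_{\rho\in J,\ \rho\le\gamma}\ell_\rho.\]
Then $\fw_{\gamma+1}=\fw_\gamma/\ell_\gamma$, and $\fw_\gamma/\fw_\beta\in\ell_\beta^{-1}\fL_{\ge\beta+1}$ for $\beta<\gamma$. So the formula $d\ell^r=\ell^r\sum r_\gamma\fw_{\gamma+1}$ defines a derivation with $d\ell_\gamma=\fw_\gamma$. For $J=\emptyset$ it is $\partial$.

For $\fm\ne1$ we have $d\fm\asymp\fm\fw_{\lambda_\fm+1}$. If $\lambda_\fm\ne\lambda_\fn$ and $\beta$ is the smaller of the two, then $\fm/\fn$ has logarithmicity $\beta$, while $\fw_{\lambda_\fm+1}/\fw_{\lambda_\fn+1}\in\fL_{\ge\beta+1}$. Hence $\fm\prec\fn\ne1$ implies $d\fm\prec d\fn$. Thus $d$ is normal, and $df>0$ for $f>\R$.

\subsection*{Conformal endomorphisms}
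Let $s_\lambda$ be the endomorphism $\ell_\gamma\mapsto\ell_{\lambda+\gamma}$. For $\rho>0$ we have $\rho\in J$ iff $\lambda+\rho\in J$. So $\fw_{\lambda+\gamma}=\fw_\lambda\,s_\lambda(\fw_\gamma)$, and $s_\lambda$ is conformal.

Let $\gamma\in\Gamma$ and $a\in\R$. Lemma~\ref{subst} gives an endomorphism $\tau=\tau_{\gamma,a}$ that fixes $\LL_{<\gamma}$ pointwise and satisfies $\tau s_\gamma=s_\gamma^{[a]}$. Since $\tau$ fixes $\fw_\gamma$, we have
\[d\tau s_\gamma=\fw_\gamma\tau s_\gamma d=\tau ds_\gamma.\]
Also $d\tau=\tau d$ on $\LL_{<\gamma}$, so $\tau$ is conformal. It maps $\LL_{\ge\gamma}$ into itself, and each $\LL_{<\alpha}$ with $\alpha$ a limit into itself. By \eqref{first},
\begin{equation}\label{tau}
\tau\ell_\gamma=\ell_\gamma+a,\qquad \tau f-f=a\,\frac{df}{\fw_\gamma}\big(1+O(1/\ell_\gamma)\big)\quad(f\in\LL_{\ge\gamma}).
\end{equation}

Let $c$ range over the finitely supported real functions on $\Gamma$, with $c_\gamma:=0$ for $\gamma\notin\Gamma$. An endomorphism $\Phi$ has \emph{type} $(\lambda,c)$ if $\lambda_{\Phi x}=\lambda$ and
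\[\Phi\ell_\gamma=\ell_{\lambda+\gamma}+c_\gamma+o(1)\qquad\text{for all }\gamma\ge\omega.\]
Taking logarithms shows that then $\lambda_{\Phi f}=\lambda+\lambda_f$. So if $\Psi$ has type $(\mu,b)$, then $\Psi\Phi$ has type
\begin{equation}\label{types}
(\mu,b)\cdot(\lambda,c)\ :=\ \big(\mu+\lambda,\ (c_\gamma+b_{\lambda+\gamma})_{\gamma\in\Gamma}\big).
\end{equation}
This makes the types into a monoid. By \eqref{first}, $\Phi^{[h]}$ has the same type as $\Phi$.

The next result has a counterpart for strong automorphisms of transseries in \cite{ADH}.

\begin{prop}\label{conf}
For all $g>\R$ and $c$ there is a unique conformal endomorphism $\Phi_{g,c}$ of type $(\lambda_g,c)$ sending $x$ to $g$. If $J=\emptyset$, every conformal endomorphism is of this form.
\end{prop}
\begin{proof}
Write $\log_3g=\ell_{\lambda_g+3}+h$ with $h\prec1$. Lemma~\ref{subst} gives an endomorphism $\Phi$ with $\Phi x=g$ and $\Phi s_3=s_{\lambda_g+3}^{[h]}$. It has type $(\lambda_g,0)$. By \eqref{defect}, $E_\Phi s_3=0$, so $\Phi$ is conformal. Composing it on the right with the finitely many $\tau_{\gamma,c_\gamma}\ne I$ proves existence.

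For uniqueness we use induction on $\gamma$. Suppose that two conformal endomorphisms agree on $\LL_{<\gamma}$, with $\gamma$ a limit. Put $\rho=\gamma$ if $\gamma\in\Gamma$, and $\rho=\gamma+1$ if $\gamma\in J$. Then $\fw_\rho\in\fL_{<\gamma}$, so their values at $\ell_\rho$ have the same derivative. If these values also have the same constant term, they are equal, and then so are the values at $\ell_\gamma$.

Finally let $J=\emptyset$, let $\Phi$ be conformal, and let $c_\gamma$ be the constant term of $\Phi\ell_\gamma$ for limit $\gamma$. Each family $(\Phi\ell_\gamma)_{\gamma<\alpha}$ is summable, so only finitely many $c_\gamma$ are nonzero. The same induction gives $\Phi=\Phi_{\Phi x,c}$.
\end{proof}

\noindent
In particular, $\Phi_{x,c}$ is bijective with inverse $\Phi_{x,-c}$, and $\Phi_{\ell_\nu,c}=s_\nu\Phi_{x,c}$. Hence
\begin{equation}\label{onto}
\Phi_{\ell_\nu,c}(\LL_{<\alpha})\ =\ \LL_{\ge\nu}\cap\LL_{<\nu+\alpha}\qquad(\alpha\text{ a limit ordinal}).
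\end{equation}

\subsection*{From types to compositions}
Let $\lambda\mapsto(\lambda,c^\lambda)$ be a monoid morphism from the ordinals under addition to the types. Then
\begin{equation}\label{defcomp}
f*g\ :=\ \Phi_{g,c}f,\qquad c=c^{\lambda_g},
\end{equation}
is a composition, by the uniqueness in Proposition~\ref{conf}. For the same reason $\Phi_{g+h}=\Phi_g^{[h]}$ whenever $h\prec g$.

By Cantor normal form, the monoid of ordinals is presented by the generators $\omega^\beta$ and the relations $\omega^\beta+\omega^{\beta'}=\omega^{\beta'}$ for $\beta<\beta'$. By \eqref{types}, the types $(\omega^\beta,c^{\omega^\beta})$ satisfy these relations iff
\begin{equation}\label{vanish}
c^{\omega^\beta}_\gamma=0\qquad\text{whenever }\gamma>\omega^{\beta+1}.
\end{equation}
So the $c^{\omega^\beta}$ can be chosen freely subject to \eqref{vanish}, and they determine the morphism.

Let $\circ_J$ be the composition obtained when $c^{\omega^\beta}$ is $-1$ at $\mu=\omega^{\beta+1}$ and $0$ elsewhere. For this composition,
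\begin{equation}\label{standard}
\Phi_{\ell_{\omega^\beta}}\ =\ s_{\omega^\beta}\,\tau_{\mu,-1}.
\end{equation}
As $s_{\omega^\beta}$ fixes $\LL_{\ge\mu}$ pointwise, $\circ_J$ satisfies (E1)--(E3). In particular, $\circ_\emptyset$ is $\circ$.

\subsection*{Monotonicity}
We compare increments, as Mantova does for transseries in~\cite{M}.

\begin{prop}\label{ismono}
The composition $\circ_J$ is monotone.
\end{prop}
\begin{proof}
Write $*$ for $\circ_J$. Call a pair $g<h$ \emph{good} if $f*g<f*h$ for all $f>\R$. Goodness is transitive, and is preserved by composing both entries on the right with the same element.

(1) \emph{If $g<h$ and $g\sim h$, then $(g,h)$ is good.} This follows from \eqref{first}.

(2) \emph{If $(\log g,\log h)$ is good, then so is $(g,h)$.} Put $\Delta=\Phi_h-\Phi_g$. By \eqref{onto}, $\Delta p>0$ for all $p>\R$ in $\LL_{\ge1}$. Hence $\Delta q\prec\Delta p$ for such $p$ and all $q\prec p$ in $\LL_{\ge1}$. Given $f>\R$, write $\log f=p+\epsilon$ with $p\in\LL_{\ge1}$ and $\epsilon\in\fo_1$. For $\fm\in\supp\epsilon$ we have $\log\fm\in\LL_{\ge1}$, so $u:=\fm^{-1}*g$ is less than $\tilde u:=\fm^{-1}*h$. Now
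\[1/u-1/\tilde u\ \preceq\ 1/\log u-1/\log\tilde u.\]
This is clear if $\tilde u\ge u^2$, and otherwise follows from $\log(\tilde u/u)\succeq1-u/\tilde u$. Thus $\Delta\fm\preceq\Delta(1/\log\fm)\prec\Delta p$. So $\Delta\log f\sim\Delta p>0$.

(3) \emph{For $n\in\N$ the pair $(\ell_{\omega^\beta}+n,x)$ is good.} Let $\Phi=\Phi_{\ell_{\omega^\beta}+n}$, $\mu=\omega^{\beta+1}$, and $f>\R$. If $\lambda_f<\mu$, then $\lambda_{\Phi f}>\lambda_f$, so $\Phi f<f$. Otherwise $f=p+\epsilon$ with $p\in\LL_{\ge\mu}$ and $\epsilon\in\fo_\mu$. By \eqref{first} and \eqref{standard}, $\Phi f\equiv\tau_{\mu,-1}p$ modulo $\fo_\mu$. Hence $f-\Phi f\sim dp/\fw_\mu>0$ by \eqref{tau}.

Now let $\R<g<h$. By (2) we may assume $g=\ell_\lambda+o(1)$ and $h=\ell_\nu+o(1)$, and by (1) that $\lambda>\nu$. Write $\lambda=\nu+\omega^{\beta_1}+\dots+\omega^{\beta_k}$, and put $h_0=h$ and $h_i=\ell_{\omega^{\beta_i}}*h_{i-1}$. Then $h_k=\ell_\lambda+O(1)$, so $g<h_k+n$ for some $n$. By (1) and (3), consecutive terms of $g,h_k+n,h_{k-1},\dots,h_0$ form good pairs.
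\end{proof}

\noindent
For $J\ne\emptyset$ we have
\[\ell_{\omega^\omega}\circ_J(x+1)-\ell_{\omega^\omega}\ \sim\ \ell_{\omega^\omega}\,\ell_{\omega^\omega}'\ \succ\ \ell_{\omega^\omega}'.\]
This proves Theorem~\ref{mono}(iii).

\section{Compositions Obeying the Chain Rule}\label{classif}

\noindent
From now on $J=\emptyset$. We write $\Phi_g^\circ f=f\circ g$. For a composition $*$ we set
\[M:=\{\Phi_g:\ g>\R\},\qquad T:=\Phi_{x+1},\qquad S_\beta:=\Phi_{\ell_{\omega^\beta}}.\]
If $\Phi_g$ is bijective, then its inverse lies in $M$: it is $\Phi_f$ with $f=\Phi_g^{-1}x$. By \cite[Proposition 8.5]{DHK}, $\Phi_g^\circ$ is bijective when $\lambda_g=0$. In this section $d=\partial$, and for conformal $\Phi_g$ we define $c(g)$ by $\Phi_g=\Phi_{g,c(g)}$.

The next proof uses a B\"ottcher normal form; Peran~\cite{P} obtained such normal forms for logarithmic transseries.

\begin{lemma}\label{group}
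Suppose $\Phi_g$ is conformal for $g=\ell_1$ and for all $g$ with $\lambda_g=0$. Then $\Phi_g=\Phi_g^\circ$ whenever $\lambda_g=0$.
\end{lemma}
\begin{proof}
For the elements in question, \eqref{types} gives $c(g*h)=c(g)+c(h)$. Consider, for $r\in\R$ and $a\in\R^>$, the identities
\[(2x)*(x+r)=(x+2r)*(2x),\quad \ell_1*(ax)=(x+\log a)*\ell_1,\quad \ell_1*x^a=(ax)*\ell_1.\]
Since $c(x+2r)=2c(x+r)$, they give in turn $c(x+r)=0$, $c(ax)=0$, and $c(x^a)=0$. Replacing $g$ by a power, we may thus assume that $\log g=2\ell_1+w$ with $w\prec\ell_1$.

Put $\Phi=\Phi_g^\circ$. Then $\Phi\ell_\gamma=\ell_\gamma+O(1)$ for $\gamma\ge2$, so $\Phi w-w\preceq1$. Let $\fm=\ell^r\preceq1$. If $r_0<0$, then $\Phi\fm\prec\fm$. If $r_0=0$, then $r_1\le0$ and $\Phi\fm\sim2^{r_1}\fm$. So in all cases $(2I-\Phi)\fm\sim t_\fm\fm$ with $1\le t_\fm\le2$. After dividing by the $t_\fm$, \cite[Lemma 2.2]{DHK} yields $y\preceq1$ with $(2I-\Phi)y=\Phi w-w$. Define $u>\R$ by $\log u=\ell_1+w+y$. Then $\lambda_u=0$ and $u\circ g=u^2$.

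The conformal endomorphisms $\Phi_g^\circ\Phi_u$ and $\Phi_u\Phi_{x^2}$ have the same type and send $x$ to $u^2$, so they are equal. As $\Phi_u=\Phi_u^\circ\Phi_{x,c(u)}$ is bijective, we get $\Phi_g^\circ\in M$. Thus $\Phi_g^\circ=\Phi_g$.
\end{proof}

\noindent
In the next lemma and in Corollary~\ref{generate}, $K$ is either $\LL$ or $\LL_{<\omega^\omega}$. Both are closed under $\circ$ by \cite{DHK}.

\begin{lemma}\label{factor}
Let $g\in K$ and $g\sim\ell_\lambda$. Then there is $f\sim x$ in $K$ such that either $g=f\circ\ell_\lambda$, or there are $\nu<\lambda$ and $u,F\in K^{>\R}$ with
\[u\sim\ell_\nu,\qquad F\circ\ell_\nu=f\circ\ell_\lambda,\qquad F\circ u=g.\]
\end{lemma}
\begin{proof}
Write $g=g_0+\epsilon$ with $g_0\in\LL_{\ge\lambda}$ and $\epsilon\in\fo_\lambda$. By \eqref{onto}, $g_0=f\circ\ell_\lambda$ with $f\sim x$ in $K$. Suppose $\epsilon\ne0$. Put $\nu=\lambda_\epsilon$, and write $g_0=F\circ\ell_\nu$ with $F\in K$. For $t\prec1$,
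\[F\circ\big(\ell_\nu(1+t)\big)=g_0+\sum_{n\ge1}a_nt^n,\qquad a_n=\big(x^nF^{(n)}/n!\big)\circ\ell_\nu\preceq a_1.\]
Here $a_1=\ell_\nu g_0'/\ell_\nu'\sim\prod_{\nu<\rho<\lambda}\ell_\rho^{-1}\succ\epsilon$. So $t\mapsto(\epsilon-\sum_{n\ge2}a_nt^n)/a_1$ is a strictly contracting self-map of the ball $\{t\preceq\epsilon/a_1\}$ in a suitable Hahn field $\LL_{<\alpha}\subseteq K$. That ball is spherically complete, so the map has a fixed point $t$ by \cite{PC}. Take $u=\ell_\nu(1+t)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{class}]
Existence is given by \eqref{defcomp} and \eqref{vanish}. Now let $*$ obey the chain rule. It is enough to show that $c(g)=c(\ell_{\lambda_g})$ for all $g$: then $\lambda\mapsto(\lambda,c(\ell_\lambda))$ is a monoid morphism, and $*$ is given by \eqref{defcomp}. Since $c(\log_3g)=c(\ell_3)+c(g)$, and likewise for $\ell_{\lambda_g}$, we may assume $g\sim\ell_\lambda$.

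We use induction on $\lambda$ and the notation of Lemma~\ref{factor}. We have $\Phi_{\ell_\lambda}=\Phi^\circ_{\ell_\lambda}\Phi_{x,b}$ for some $b$, so $f\circ\ell_\lambda=(\Phi_{x,-b}f)*\ell_\lambda$. Lemma~\ref{group} then gives $c(f\circ\ell_\lambda)=c(\ell_\lambda)$. This settles the first case of Lemma~\ref{factor}.

In the second case $c(u)=c(\ell_\nu)$ by induction. So $\Phi_u=\Phi_u^\circ\tau$ and $\Phi_{\ell_\nu}=\Phi_{\ell_\nu}^\circ\tau$ for the same $\tau$ of the form $\Phi_{x,c}$. With $F_1=\tau^{-1}F$ we have $g=F_1*u$ and $f\circ\ell_\lambda=F_1*\ell_\nu$. By \eqref{types}, $c(g)=c(f\circ\ell_\lambda)$.
\end{proof}

\begin{cor}\label{generate}
Let $*$ be any composition, and let $N$ consist of the $g\in K^{>\R}$ such that $\Phi_g=\Phi_g^\circ$ on $K$. If $N$ contains all $g\sim x$ in $K$ and all $\ell_{\omega^\beta}\in K$, then $N=K^{>\R}$.
\end{cor}
\begin{proof}
The class $N$ is closed under $\circ$, so it contains all $\ell_\nu\in K$. If $F\in K^{>\R}$ and $u,F\circ u\in N$, then $F\in N$, because $\Phi_u$ is injective. By Lemma~\ref{factor} and induction on $\lambda$, it follows that $N$ contains all $g\sim\ell_\lambda$ in $K$. For arbitrary $g\in K^{>\R}$, the identity $\Phi_g\Phi_{\ell_3}=\Phi_{\log_3g}$ and \eqref{onto} now show that $\Phi_g$ and $\Phi_g^\circ$ agree at all $\ell_\gamma\in K$.
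\end{proof}

\section{From Continuity to Differentiability}\label{diff}

\noindent
Let $v$ be the real-valued valuation on $\LL$ with $v(f)=-r_0$ if $f\asymp\ell^r$. It defines the order topology. For an operator $A$ put $v(A)=\inf_{f\ne0}\big(v(Af)-v(f)\big)$. If $v(A)>0$, then every real power series in $A$ defines an operator.

If $\Phi$ is an endomorphism with $v(\Phi-I)>0$, then $D=\log\Phi$ is a derivation. To see this, note that modulo terms of valuation above any given bound, both sides of $\log(\Phi^nf/f)=\Phi^n\log f-\log f$ are polynomials in $n$. Their linear coefficients are $Df/f$ and $D\log f$.

Let $d$ be a normal derivation and put $\xi_k=x^{1-k}d$, so that $v(\xi_k)\ge k$. Following \cite{BF}, consider
\[\Omega\ :=\ \ad\xi_3\ad\xi_1-2\ad\xi_2\ad\xi_2+\ad\xi_1\ad\xi_3.\]

\begin{lemma}\label{omega}
For every derivation $D$ we have $\Omega(D)=-4x^{-4}D(x)\,d$.
\end{lemma}
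\begin{proof}
Put $\theta=xd$, so $\xi_k=x^{-k}\theta$. Write $D=q\theta+E$ with $q=D(x)/x$ and $Ex=0$. For $j+k=4$ we have
\begin{align*}
\ad\xi_j\ad\xi_k(E)\ &=\ x^{-4}(\ad\theta-k)\ad\theta\,(E),\\
\ad\xi_j\ad\xi_k(q\theta)\ &=\ x^{-4}\big((\theta+4-2k)(\theta+k)q\big)\theta.
\end{align*}
The second differences in $k$ are $0$ and $-4x^{-4}q\theta$.
\end{proof}

\noindent
Given a composition $*$, put $A_h=\Phi_{x+h}-I$ for $h\prec x$.

\begin{prop}\label{differ}
Suppose $*$ is continuous at $x$, and $\Phi_{x+1}=\exp d$. Suppose also that $\Phi_{x^2}$ and $\Phi_{x^3}$ are conformal for $d$. Then $v(A_h-hd)\ge2v(h)-14$ for all sufficiently small $h$. In particular, $A_hf/h\to df$ as $h\to0$.
\end{prop}
\begin{proof}
For $k=1,2,3$, conformality gives $\Phi_{x^k}\,d\,\Phi_{x^k}^{-1}=\xi_k/k$. So $\exp(\xi_k/k)$ is an invertible element of $M$. For $s\in\N$ put
\[m(s)=\inf\{v(A_h):\ v(h)\ge s\},\qquad n(s)=\inf\{v(A_h-hd):\ v(h)\ge s\}.\]
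Both functions are nondecreasing, and $m(s)\le s+1$ because $A_hx=h$.

\medskip\noindent
{\bf Step 1}: $m(s)\to\infty$. This is a uniform boundedness argument. Otherwise there are a real $C>0$ and a sequence $h_i\to0$ with $v(A_{h_i})<C$. By Lemma~\ref{est} there are $\gamma_i$ such that the dominant monomial $\fm_i$ of $A_{h_i}\ell_{\gamma_i}$ has $v(\fm_i)<C$. Let $G=\{\gamma_i:i\in\N\}$. The coefficients of $\fm_i$ in $A_{h_i}\ell_\gamma$, for $i\in\N$ and $\gamma\in G$, generate a countable field. Choose reals $r_\gamma$ $(\gamma\in G)$ linearly independent over it, and put $f=\sum_{\gamma\in G}r_\gamma\ell_\gamma$. Then $\fm_i\in\supp A_{h_i}f$ for all $i$, contradicting continuity. It follows that $n(s)\to\infty$ as well.

\medskip\noindent
{\bf Step 2}: \emph{linearization}. Fix $s$ with $m:=m(s)\ge5$. Let $\cA(i,j)$ be the space of operators $A$ such that $v(A)\ge i$, and $v(Ap)\ge v(p)+j$ for all Laurent series $p\in\R(\!(x^{-1})\!)$. Put
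\[\cA=\cA(m,s+1),\qquad\cB=\cA(2m,s+1+m).\]
Then $\cA\cA\subseteq\cB$. Hence
\[U\ :=\ M\cap(I+\cA)\ =\ \{\Phi_{x+h}:\ v(h)\ge s\}\]
is a group, and $\Phi\mapsto\Phi-I$ is a group morphism $U\to\cA/\cB$. Let $V$ be its image.

Each $\ad\xi_k$ maps $\cA(i,j)$ into $\cA(i+1,j+1)$, so it acts nilpotently on $\cA/\cB$. Conjugation by $\exp(\xi_k/k)$ preserves $U$, and hence $V$, and acts on $\cA/\cB$ as $\exp(\ad\xi_k/k)$. So $\ad\xi_k$ acts as a polynomial with rational coefficients in this conjugation. Therefore $N\Omega(V)\subseteq V$ for some integer $N\ge1$.

Let $v(h)\ge s$. The derivation $D=\log\Phi_{x+h}$ is congruent to $A_h$ modulo $\cB$. So $v(Dx-h)\ge s+m$, and Lemma~\ref{omega} gives $\Omega(A_h)\equiv-4x^{-4}hd$ modulo $\cB$. Letting $h$ vary, we conclude that $hd+\cB\in V$ whenever $v(h)\ge s+4$.

\medskip\noindent
{\bf Step 3}: \emph{iteration}. Let $v(h)\ge s+4$. By Step 2 there is $\Phi_{x+h_1}\in U$ with $A_{h_1}\equiv A_h-hd$ modulo $\cB$. Evaluating at $x$ gives $v(h_1)\ge s+m\ge s+5$, and thus $v(h_1d)\ge2m$. Therefore
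\[n(s+4)\ \ge\ \min\big(2m(s),\,n(s+5)\big).\]
This holds for all large $s$, and $n(s)\to\infty$, so $n(s+4)\ge2m(s)$. Consequently
\[m(s+4)\ \ge\ \min\big(2m(s),\,s+5\big).\]
So $m(s)=s+1$ for all large $s$ in some residue class modulo $4$. Given a small $h\ne0$, choose such an $s$ with $s+4\le v(h)<s+8$. Then $v(A_h-hd)\ge2s+2\ge2v(h)-14$.
\end{proof}

\begin{cor}\label{bij}
Under the hypotheses of Proposition~\ref{differ}, every bijective $\Phi_g$ is conformal for $d$.
\end{cor}
\begin{proof}
Such a $\Phi_g$ is a homeomorphism. For small $h\ne0$ put $k=\Phi_g^{-1}(A_hg)$. Then $k\ne0$, and $k\to0$ as $h\to0$. From $g*(x+h)=(x+k)*g$ we get $A_h\Phi_g=\Phi_gA_k$, so
\[A_h\Phi_gf/h\ =\ \Phi_g(A_kf/k)\cdot A_hg/h.\]
Now let $h$ tend to $0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{auto}]
Let $0\ne h\prec x$. As $A_h$ is regular, we have $A_h\ell_{\gamma+1}\preceq A_h\ell_1\sim h/x$ for all $\gamma$. By Lemma~\ref{est}, $A_hf\preceq fh/x$ for all $f$. So $*$ is continuous at $x$, and $\Phi_{x+h}$ is bijective. Also $v(T-I)\ge1$. The derivation $d=\log T$ satisfies $df\sim(T-I)f$ for $f\notin\R$, so it is normal, and $T$ is conformal for it.

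Apply Lemma~\ref{inter} successively to
\begin{alignat*}{2}
T\Phi_{x+r}&=\Phi_{x+r}T,\qquad& T\Phi_{ax}&=\Phi_{ax}\Phi_{x+a},\\
\Phi_{2x}\Phi_{x^a}&=\Phi_{x^a}\Phi_{2^ax},\qquad&\Phi_{2x}S_0&=S_0\Phi_{x+\log2},
\end{alignat*}
where $r\in\R$ and $a\in\R^>$. This shows that $\Phi_{x+r}$, $\Phi_{ax}$, $\Phi_{x^a}$, and $S_0$ are conformal. Proposition~\ref{differ} now gives the limit formula, and $\Phi_{x+h}$ is conformal by Corollary~\ref{bij}.

For $\gamma\ge\omega$, both $A_h\ell_\gamma$ and $(I^{[h]}-I)\ell_\gamma$ are $\prec h\ell_2'\prec1/\ell_1$. For finite $\gamma$ they are equal. So $\Phi_{x+h}=I^{[h]}$ by Lemma~\ref{close}.
\end{proof}

\section{Composing with Hyperlogarithms}\label{hyper}

\noindent
In this section $*$ satisfies (E1) and (E2). Fix $\beta$, and put for $k\in\N$
\[\mu_k=\omega^{\beta+k},\quad\kappa=\omega^{\beta+\omega},\quad y_k=\ell_{\mu_k},\quad R_k=\Phi_{y_k},\quad R_k^\circ=\Phi_{y_k}^\circ.\]
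Then (E2) gives
\begin{equation}\label{rel}
R_kR_{k+1}\ =\ R_{k+1}T^{-1}.
\end{equation}

\begin{lemma}\label{near}
If $T=\Phi^\circ_{x+1}$ on $\LL_{<\kappa}$, then $R_k=R_k^\circ$ on $\LL_{<\kappa}$ for all $k$.
\end{lemma}
\begin{proof}
By (E1), $R_k=R_k^\circ$ on $\LL_{<\mu_{k+1}}$. Suppose $R_{k+1}=R_{k+1}^\circ$ on $\LL_{<\mu_j}$, where $j\ge k+2$. By \eqref{onto} and \eqref{rel}, $R_k\ell_\gamma=R_k^\circ\ell_\gamma$ for $\mu_{k+1}\le\gamma<\mu_j$. Now use induction on $j-k$.
\end{proof}

\noindent
Beyond $\kappa$, relation \eqref{rel} only expresses $R_k$ in terms of $R_{k+1}$, so there is nowhere to start an induction. We show instead that a discrepancy is incompatible with the series being well-based.

\begin{prop}\label{far}
If $*$ also satisfies \textup{(E3)} and \textup{(T)}, then $R_k=R_k^\circ$ for all $k$.
\end{prop}

\noindent
The proof takes the rest of this section.

\subsection*{Notation and first estimates}
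Put $K_k=\LL_{\ge\mu_k}$, and let $\chi_k$ be the $K_k$-linear operator that deletes from a series its terms with monomial in $\fL_{\ge\mu_k}$. Put
\[P_k=y_{k+1}'/y_k',\quad Q_k=\ell_\kappa'/y_k',\quad z_k=1/\log y_k,\quad\Delta_k=I-R_k^\circ,\quad D_k=R_k-R_k^\circ.\]
Note that $z_k\prec z_{k+1}$ and $R_k^\circ(y_{k+1}')=P_k$. By \eqref{tau} and \eqref{standard}:
\begin{enumerate}
\item[(a)] if $f\in K_{k+1}$, then $\Delta_kf=(f'/y_{k+1}')\big(1+O(1/y_{k+1})\big)\in K_{k+1}$;
\item[(b)] if $0\ne f\in\fo_{\mu_{k+1}}$, then $\Delta_kf\sim-R_k^\circ f\succ f$, and $R_k^\circ f\in K_k\cap\fo_{\mu_{k+1}}$.
\end{enumerate}
It follows that $\Delta_k$ preserves $\prec$ on infinitesimals. Moreover, for $0\ne f\prec1$ we have $\Delta_kf\prec1/y_{k+1}$, and $\Delta_kf\succ Q_{k+1}f$ if $\lambda_f<\kappa$.

Take a limit ordinal $\alpha>\kappa$, as large as we wish, with $\LL_{<\alpha}$ closed under all $R_k$. We work in $\LL_{<\alpha}$ with the following summable families, indexed by $\kappa\le\rho<\alpha$:
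\begin{gather*}
w_k=(R_k\ell_\rho-\ell_\rho)_\rho,\qquad e_k=(D_k\ell_\rho)_\rho,\qquad u=(T^{-1}\ell_\rho-\ell_\rho)_\rho,\\
a_k=\chi_{k+1}e_k=\chi_{k+1}w_k,\qquad b_k=\chi_ke_k=\chi_kw_k.
\end{gather*}
Operations and estimates on families are entrywise. All entries are infinitesimal, by (E3) and (T), and $u^\rho=-\ell_\rho'(1+O(1/x))$. Put $\fe_k=\|e_k\|$. We have to show that all $\fe_k$ are $0$.

Applying \eqref{rel} to $\ell_\rho$, and then subtracting the same identity for $\circ$, gives
\begin{align}
w_k\ &=\ w_{k+1}-R_kw_{k+1}+R_{k+1}u,\label{eqw}\\
e_k\ &=\ \Delta_ke_{k+1}-D_kw_{k+1}+D_{k+1}u.\label{eqe}
\end{align}
By Lemma~\ref{near} and \eqref{onmon}, for $\fm=\ell^r\in\fL_{<\alpha}$ we have
\begin{equation}\label{eqm}
R_k\fm=R_k^\circ\fm\cdot\exp\epsilon,\qquad\epsilon=\sum_{\kappa\le\rho<\alpha}r_\rho e_k^{\rho+1}.
\end{equation}
For $j=k,k+1$, factor $\exp\epsilon$ as $\exp(\epsilon-\chi_j\epsilon)\exp(\chi_j\epsilon)$; the first factor lies in $K_j$. Since $R_k^\circ\LL=K_k$ and $R_k^\circ K_{k+1}\subseteq K_{k+1}$, we obtain for $f\in\LL_{<\alpha}$:
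\begin{equation}\label{junk}
\begin{gathered}
D_kf\preceq\fe_kR_k^\circ f,\qquad\chi_kR_kf\preceq\|b_k\|\,R_k^\circ f,\\
\chi_{k+1}R_kf\preceq\|a_k\|\,R_k^\circ f\quad\text{if }f\in K_{k+1}.
\end{gathered}
\end{equation}

\subsection*{The dominant monomials}
By \eqref{junk}, $D_{k+1}u\preceq Q_{k+1}\fe_{k+1}$, and $D_kw_{k+1}$ is zero or $\prec\fe_k$. So \eqref{eqe} gives $\fe_k\preceq1/y_{k+1}$ for all $k$. A nonzero $\fe_{k+1}$ thus has logarithmicity less than $\kappa$, and then \eqref{eqe} gives $\fe_k\asymp\Delta_k\fe_{k+1}$. Hence the $\fe_k$ are all zero or all nonzero. \emph{Suppose towards a contradiction that they are nonzero.}

By (a) and (b), $\fe_k\in K_k$ for all $k$. So (a) applies to $\fe_{k+1}$, and $\fe_k\in K_{k+1}$. As $\fe_k\preceq1/y_{k+1}$, the logarithmicity of $\fe_k$ is exactly $\mu_{k+1}$. Using (a) once more,
\begin{equation}\label{dom}
\fe_k\ =\ P_{k+1}\,\fe_{k+1}/y_{k+2}.
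\end{equation}
In particular, $y_{k+1}$ and $\log y_{k+1}$ have exponent $-1$ in $\fe_k$. Also $\fe_k\prec Q_{k+1}$, so $w_k\preceq Q_{k+1}$.

\subsection*{The next term}
Put $\hat e_k=e_k/\fe_k$. By (a) and the exponents just found,
\[\Delta_k\fe_{k+1}=-\fe_k\big(1+z_{k+2}+o(z_{k+2})\big).\]
We have $\Delta_ke_{k+1}=\hat e_{k+1}\Delta_k\fe_{k+1}+R_k^\circ\fe_{k+1}\cdot\Delta_k\hat e_{k+1}$. Here $\Delta_k\hat e_{k+1}\prec\Delta_k\ell_\kappa\sim Q_{k+1}$, because $\Delta_k$ is regular by Proposition~\ref{ismono}. The last two terms of \eqref{eqe} are $O(\fe_kQ_{k+2})$ and $O(\fe_{k+1}Q_{k+1})$. Both bounds are $\prec\fe_kz_{k+2}$, so
\[\hat e_k=-(1+z_{k+2})\hat e_{k+1}+o(z_{k+2}).\]
By induction, $\hat e_k=(-1)^k(1-z_{k+1})\hat e_0+o(z_{k+1})$ for $k\ge1$.

Write $\hat e_0=C+\eta$, where $C$ has entries in $\LL_{\ge\kappa}$ and $\eta$ has entries in $\fo_\kappa$. Then $\|C\|=1$. The family $\eta$ has a largest monomial unless it vanishes, so $\|\eta\|\prec z_k$ for all large $k$. \emph{From now on $k$ is large.} Then $\|\chi_{k+2}\hat e_k\|=z_{k+1}$.

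\subsection*{Determining $\|a_{k+1}\|$}
Put $\fa=\|a_{k+1}\|$ and $\fj=\fe_kz_{k+1}/P_{k+1}$, so $\fj\succ1/y_{k+1}$. We apply the operator $\Xi\colon f\mapsto\chi_{k+2}(f/P_{k+1})$ to \eqref{eqe}. On the left, $\|\Xi e_k\|=\fj$, since $\fe_k/P_{k+1}\in K_{k+2}$. On the right there are five contributions.
\begin{enumerate}
\item The entries of $e_{k+1}-a_{k+1}$ lie in $K_{k+2}$, so $\Xi\Delta_k(e_{k+1}-a_{k+1})\preceq1/y_{k+1}$ by (a).
\item If $\fa\ne0$, then $\fa\in\fo_{\mu_{k+2}}$. By (a) and (b), $\Delta_k\fa/P_{k+1}$ also lies in $\fo_{\mu_{k+2}}$, and
\[\|\Xi\Delta_ka_{k+1}\|\ \asymp\ \Delta_k\fa/P_{k+1}\ \succ\ R_k^\circ\fa\ \succeq\ \fa.\]
\item By \eqref{junk}, $\Xi D_ka_{k+1}\preceq R_k^\circ\fa$.
\item For a monomial $\fm\prec1$ in $K_{k+2}$, \eqref{eqm} gives $D_k\fm=\fm\epsilon+O(\fe_k/y_{k+1})$, so $\Xi D_k\fm\prec\fj$. Hence $\Xi D_k(w_{k+1}-a_{k+1})\prec\fj$.
\item Each entry of $u$ is $y_{k+2}'(-\fq+O(1/x))$ for a monomial $\fq\prec1$ in $K_{k+2}$. So the corresponding entry of $D_{k+1}u/P_{k+1}$ is $-D_{k+1}\fq+O(1/y_{k+1})$. By \eqref{junk}, $\Xi D_{k+1}u\preceq\max(\fa,1/y_{k+1})$.
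\end{enumerate}
It follows that $\fa\ne0$ and $\Delta_k\fa\asymp\fe_kz_{k+1}$. The monomial $y_{k+1}\fe_k$ is infinitesimal of logarithmicity $\mu_{k+1}+1$, so $\Delta_k(y_{k+1}\fe_k)\asymp\fe_kz_{k+1}$ by (a). Therefore
\begin{equation}\label{eqa}
\|a_{k+1}\|\ =\ y_{k+1}\fe_k.
\end{equation}

\subsection*{The contradiction}
Apply $\chi_{k+1}$ to \eqref{eqw}. The entries of $w_{k+1}-b_{k+1}$ lie in $K_{k+1}$, and those of $R_kb_{k+1}$ lie in $\fo_{\mu_{k+1}}$. Using \eqref{junk} we get
\[a_k\ =\ b_{k+1}-R_kb_{k+1}+o(\|a_k\|)+O(\|b_{k+1}\|).\]
So $\|a_k\|\asymp R_k^\circ\|b_{k+1}\|$ by (b). On the other hand $\fe_{k-1}/P_k\in K_{k+1}$, and hence
\[R_k^\circ(xy_k'\fe_{k-1})\ =\ R_k^\circ(xy_{k+1}'\cdot\fe_{k-1}/P_k)\ \sim\ y_k\fe_{k-1}.\]
By \eqref{eqa} and \eqref{dom} we conclude that
\[\|b_{k+1}\|=xy_k'\fe_{k-1},\qquad\|b_k\|=\|b_{k+1}\|/y_k.\]
The monomial $\|b_{k+1}\|$ has logarithmicity $1$, so $\chi_k$ does not delete it. Applying $\chi_k$ to \eqref{eqw} and using \eqref{junk} gives
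\[b_k\ =\ \chi_kb_{k+1}+o(\|b_k\|)+o(\|b_{k+1}\|).\]
Thus $\|b_k\|=\|b_{k+1}\|$, a contradiction. This proves Proposition~\ref{far}. \qed

\section{Uniqueness and Final Remarks}\label{final}

\subsection*{Uniqueness}

\begin{proof}[Proof of Theorem~\ref{main}]
By Proposition~\ref{far}, $S_\beta=\Phi^\circ_{\ell_{\omega^\beta}}$ for all $\beta$. We take $d=\partial=\log T$. Each $\Phi_{x+r}$ with $r\in\R$ commutes with $T$, hence with $\partial$, and so is conformal. For $a\in\R^>$ we have
\[\Phi_{ax}S_0=S_0\Phi_{x+\log a},\qquad\Phi_{x^a}S_0=S_0\Phi_{ax}.\]
By \eqref{defect}, the defect of $\Phi_{ax}$ vanishes on $S_0\LL=\LL_{\ge1}$, so $\Phi_{ax}$ is conformal. The same then follows for $\Phi_{x^a}$.

Thus Proposition~\ref{differ} applies. For all sufficiently small $h$ we have $v(A_h)>1$, so $\Phi_{x+h}$ is bijective and has type $(0,0)$. By Corollary~\ref{bij} and Proposition~\ref{conf}, $\Phi_{x+h}=\Phi_{x+h}^\circ$ for these $h$.

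Now let $g>\R$ with $\lambda_g=0$, and put $G=g^n$ for a large $n$. Let $G^{\inv}$ be its inverse for $\circ$, and define $h$ by $x+h=G^{\inv}\circ(G+1)$. Taylor expansion for $\circ$ gives $h\sim1/G'$, which is as small as we wish for large $n$. Then $G*(x+h)=G\circ(x+h)=G+1$, that is,
\[\Phi_{x+h}^\circ\Phi_G\ =\ \Phi_GT.\]
By Lemma~\ref{inter} and the monotonicity of $\circ$, the endomorphism $\Phi_G$ is conformal. Hence so is $\Phi_g=\Phi_G\Phi_{x^{1/n}}$. Lemma~\ref{group} now gives $\Phi_g=\Phi_g^\circ$ whenever $\lambda_g=0$, and Corollary~\ref{generate} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mono}]
Part (iii) was proved in Section~\ref{constr}. Since $S_\beta-I$ is regular, (E2) implies (E3). By Theorem~\ref{auto}, $*$ is continuous at $x$. So (ii) follows from Theorem~\ref{main}.

For (i), let $d$ be the derivation from Theorem~\ref{auto}. We saw in its proof that $S_0$ is conformal for $d$. By Lemma~\ref{inter} and the relations $S_nS_{n+1}=S_{n+1}T^{-1}$, so is every $S_n$ with $n\in\N$. We show by induction on $n$ that $d=\partial$ on $\LL_{<\omega^{n+1}}$. The case $n=0$ is clear. Assume it for $n$, and put $\mu=\omega^{n+1}$.

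By (E2) and conformality, $d\ell_\mu=\ell_{\omega^n}'S_n(d\ell_\mu)$. By (E1), $\ell_\mu'$ satisfies the same equation. So $a=d\ell_\mu/\ell_\mu'$ is fixed by $S_n$, and is therefore real. Likewise,
\[d\ell_{\mu\omega}\ =\ a\,\ell_\mu'\,S_{n+1}(d\ell_{\mu\omega}).\]
By (E1) and (E3), $S_{n+1}\ell_{\gamma+1}=\ell_{\mu+\gamma+1}+o(1)$ for all $\gamma$. So $S_{n+1}$ preserves leading coefficients, and $a=1$. Hence $d\ell_{\mu+\gamma}=\ell_\mu'S_{n+1}(d\ell_\gamma)$ for $\gamma<\mu\omega$. Induction on $j\in\N$ now gives $d\ell_\gamma=\ell_\gamma'$ for $\gamma<\mu j$. This completes the inductive step.

Thus $d=\partial$ on $K=\LL_{<\omega^\omega}$. By Theorem~\ref{auto}, $\Phi_g=\Phi_g^\circ$ on $K$ for all $g\sim x$ in $K$. By Lemma~\ref{near} the same holds for $g=\ell_{\omega^n}$. It remains to apply Corollary~\ref{generate}.
\end{proof}

\subsection*{Final Remarks}
Monotonicity cannot be weakened to continuity at $x$ in Theorem~\ref{mono}(i). To see this, let $(\lambda,c^\lambda)$ be the types that define $\circ$, and prescribe
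\[\Phi_gx=g,\qquad\Phi_g\ell_\gamma=\ell_{\lambda_g+\gamma}+c^{\lambda_g}_\gamma\quad(\gamma\text{ a limit ordinal}).\]
The iterated logarithms of any element of $\LL^{>\R}$ are summable \cite[Lemma 4.7]{DHK}, so Lemma~\ref{subst} yields such endomorphisms. By \eqref{types} they form a composition. It satisfies (E1)--(E3) and is continuous at $x$, but $\ell_\omega*(x+1)=\ell_\omega$.

This example and $\circ_J$ show that (T) is needed in Theorem~\ref{main}. We have not been able to decide whether continuity or (E3) can be omitted there. Nor do we have a classification of all monotone compositions satisfying (E1) and (E2).

\begin{thebibliography}{99}

\bibitem{ADH} M.~Aschenbrenner, L.~van den Dries, J.~van der Hoeven, \emph{The group of strong automorphisms of the differential field of transseries}, arXiv:2611.06520.

\bibitem{B1} V.~Bagayoko, \emph{Hyperexponentially closed fields}, preprint, 2022.

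\bibitem{B2} V.~Bagayoko, \emph{Ordered groups of formal series, and a conjugacy problem}, arXiv:2509.09186.

\bibitem{BH} V.~Bagayoko, J.~van der Hoeven, \emph{The hyperserial field of surreal numbers}, arXiv:2310.14873.

\bibitem{BHK} V.~Bagayoko, J.~van der Hoeven, E.~Kaplan, \emph{Hyperserial fields}, hal-03196388.

\bibitem{BM} V.~Bagayoko, V.~Mantova, \emph{Taylor expansions over generalised power series}, arXiv:2509.08473.

\bibitem{BF} Y.~Billig, V.~Futorny, \emph{Classification of simple $W_n$-modules with finite-dimensional weight spaces}, arXiv:1304.5458.

\bibitem{DHK} L.~van den Dries, J.~van der Hoeven, E.~Kaplan, \emph{Logarithmic hyperseries}, Trans. Amer. Math. Soc. \textbf{372} (2019), 5199--5241. Numbering refers to arXiv:1810.01810.

\bibitem{M} V.~Mantova, \emph{Monotonicity and a Taylor approximation theorem for transseries}, arXiv:2601.07747.

\bibitem{P} D.~Peran, \emph{Normalization of strongly hyperbolic logarithmic transseries and complex Dulac germs}, arXiv:2302.14527.

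\bibitem{PC} S.~Prie\ss-Crampe, \emph{Der Banachsche Fixpunktsatz f\"ur ultrametrische R\"aume}, Results Math. \textbf{18} (1990), 178--186.

\end{thebibliography}

\end{document}
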